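\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Cent}{\mathrm C}
\newcommand{\FF}{\mathbb F}
\newcommand{\bG}{\mathbf G}
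\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\spa}[1]{\langle #1\rangle}

\title{Shintani descent and almost simple groups\\ with the same character table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer the question whether a finite almost simple group is determined by its character table. There are arbitrarily large families of pairwise non-isomorphic almost simple groups, with a common socle $\PSL_r(q)$, that share their character table and power maps (Theorem A). An almost simple group whose socle is neither linear nor unitary is determined by its table (Theorem B). Our method combines Shintani descent with a comparison of orbit sums of characters of the socle. Theorem C shows that the table and the power maps do not determine the minimal number of generators, even for groups with trivial solvable radical.
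\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Several problems in Brauer's list \cite{Bra} ask how much of a finite group can be recovered from its characters. One of them is whether the character table together with the power maps determines the group. Dade \cite{Dad} showed that it does not, and two non-isomorphic groups with the same table and power maps are now called a \emph{Brauer pair}. His examples, like the later ones in \cite{EM,Nen}, have prime power order. The results on groups that are close to simple point the other way. The table determines the symmetric groups \cite{Nag} and the chief factors of any finite group \cite{KLST}. The degrees with their multiplicities already determine the symmetric groups \cite{TV}, the quasi-simple groups \cite{BNOT}, and many groups between $\PSL_n(q)$ and $\PGL_n(q)$ or between their unitary analogues \cite{SI,SIS}. Iranmanesh and Shirjian asked in \cite{KN} whether the degrees determine every almost simple group. As far as we know, the question was open even when the whole table and the power maps are given. The aim of this paper is to answer it.

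The main obstacle is that the table of an almost simple group of Lie type involves the values of extended characters on cosets of field automorphisms. In her proof of Condition $A(\infty)$, Sp\"ath \cite{Sp} studies extensions by regarding the automorphism as a Frobenius endomorphism and applying Shintani descent. She treats the non-invariant characters separately, through their orbit sums and the transversality of diagonal and field automorphisms. We apply this approach to two different overgroups of one simple group at the same time.

In what follows $r$ is an odd prime, $q_0$ is a power of a prime $p$ with $r\mid q_0-1$, and $q=q_0^r$. The group $\PSL_r(q)$ has a diagonal automorphism $\delta$ generating $\PGL_r(q)/\PSL_r(q)$, and a field automorphism $\phi$ of order $r$ raising matrix entries to the power $q_0$.

\begin{theo}\label{thmA}
For $c\in\FF_r^\times$ let $H_c:=\spa{\PSL_r(q),\delta\phi^c}\leq\Aut(\PSL_r(q))$. All the groups $H_c$ have the same character table, including power maps. One has $H_c\cong H_{c'}$ if and only if $c'/c$ lies in the subgroup $\spa{-1,p}$ of $\FF_r^\times$.
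\end{theo}

By Dirichlet's theorem we can take $q_0=p\equiv1\pmod r$. This gives $(r-1)/2$ almost simple groups any two of which form a Brauer pair. For instance, two extensions $\PSL_5(11^5).5$ form such a pair. In particular the question of Iranmanesh and Shirjian has a negative answer. The equality of the degrees alone is much easier, since it only involves the action of automorphisms on characters, known from \cite{CS}, and we claim no priority for it. The content of Theorem~\ref{thmA} is that all values and all power maps agree.

Our second result shows that this can only happen in type $\mathrm A$.

\begin{theo}\label{thmB}
Let $H$ be an almost simple group whose socle is not isomorphic to a group $\PSL_n(q)$ or $\PSU_n(q)$. Then every finite group with the same character table as $H$ is isomorphic to $H$.
\end{theo}

We do not determine all coincidences of tables among groups with linear or unitary socle.

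The proof of Theorem~\ref{thmA} rests on two observations.
\begin{itemize}
\item The orbits of $\spa{\delta\phi^c}$ on the classes and on the characters of the socle do not depend on $c$, see Corollary~\ref{orbits}.
\item Shintani descent expresses the value of a suitable extended character at an outer element $g$ in terms of $g^r$ alone. This expression is the same on the cosets of all non-trivial powers of $\phi$, see Corollary~\ref{allcosets}.
\end{itemize}
An invariant character of the socle need not extend to $\PGL_r(q)\spa\phi$. We therefore compare the groups $H_c$ inside a central extension of that group. For Theorem~\ref{thmB} we again pass to Frobenius endomorphisms, this time to read off the field, graph and diagonal parts of an outer automorphism from centralizer orders.

The comparison in Theorem~\ref{thmA} can be made compatible with fibre products. This yields Brauer pairs that differ in a basic numerical invariant.

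\begin{theo}\label{thmC}
For every $d\geq2$ there is a Brauer pair of groups with trivial solvable radical, of which one can be generated by $d$ elements and the other cannot.
\end{theo}

\noindent\textbf{Structure of the paper.} Section~\ref{sec2} fixes notation and recalls Shintani's theorem. In Section~\ref{sec3} we study the action of $\delta$ and $\phi$ on the classes and characters of $\PSL_r(q)$. The tables of the groups $H_c$ and of their fibre products are compared in Section~\ref{sec4}. Section~\ref{sec5} deals with the other socles and is independent of Sections~\ref{sec3} and~\ref{sec4}. Theorems A, B and C are proved in Section~\ref{sec6}.

\section{Notation and known results}\label{sec2}

We collect here the facts on character tables and on Shintani descent that are used later. Our notation for characters is that of \cite{Isa}. We write $n_t$ for the $t$-part of an integer $n$, where $t$ is a prime.

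\subsection{Character tables}\label{tables}

A \emph{table isomorphism} $\tau\colon H\to H'$ is a bijection from the classes of $H$ to those of $H'$ such that $\chi\mapsto\chi\circ\tau$ maps $\Irr(H')$ onto $\Irr(H)$. We say that $\tau$ \emph{respects powers} if it commutes with the $n$-th power map for every integer $n$. If $k$ is prime to $|H|$, then the $k$-th power map is a table automorphism of $H$ respecting powers, and it acts on $\Irr(H)$ by Galois conjugation.

A table isomorphism preserves class sizes and normal subgroups, and it induces table isomorphisms between corresponding quotients. It preserves the set of primes dividing the order of an element, and for each prime $t$ it commutes with passing to the $t$-part of an element, see \cite[Thms 8.20, 8.21]{Isa}. By \cite[\S5]{KLST}, groups with the same table have the same chief factors up to isomorphism.

\begin{lem}\label{sameorbits}
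Let $A$ act on a finite group $S$ and let $B\leq A$. If $A$ and $B$ have the same orbits on the classes of $S$, then they have the same orbits on $\Irr(S)$.
\end{lem}

\begin{proof}
The assumption says that every $B$-invariant class function is $A$-invariant. Apply this to the sum of a $B$-orbit in $\Irr(S)$.
\end{proof}

\subsection{Shintani descent for general linear groups}\label{shint}

Let $G=\GL_n(q_0^m)$ and $G_0=\GL_n(q_0)$. Let $\phi$ be the field automorphism of $G$ of order $m$ that raises entries to the power $q_0$, and set $\wh G=G\rtimes\spa\phi$.

\begin{thm}[Shintani \cite{Shi}]\label{shintani}\leavevmode
\begin{enumerate}
\item[(a)] For $g\in G\phi$ the element $g^m$ is $G$-conjugate to some $N(g)\in G_0$, which is unique up to $G_0$-conjugacy. The map $N$ induces a bijection from the $G$-classes in $G\phi$ to the classes of $G_0$.
\item[(b)] For every $\phi$-invariant $\wt\theta\in\Irr(G)$ there are an extension $\wh\theta\in\Irr(\wh G)$, a character $\theta_0\in\Irr(G_0)$ and a sign $\epsilon=\pm1$ such that $\wh\theta(g)=\epsilon\,\theta_0(N(g))$ for all $g\in G\phi$.
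\end{enumerate}
\end{thm}

\begin{cor}\label{allcosets}
Assume that $m$ is a prime. Then Theorem~\ref{shintani} holds for every coset $G\phi^j\neq G$ in place of $G\phi$, with the same $\wh\theta$, $\theta_0$ and $\epsilon$. In particular, for $g\in\wh G\setminus G$ the value $\wh\theta(g)$ depends only on the $G$-class of $g^m$.
\end{cor}

\begin{proof}
Choose $k\equiv j\pmod m$ prime to $|\wh G|$. The map $g\mapsto g^k$ is a bijection $G\phi\to G\phi^j$ commuting with conjugation, and $(g^k)^m$ is conjugate to $N(g)^k$. Since the $k$-th power map permutes the classes of $G_0$, part (a) holds for $G\phi^j$. Now apply to the equation in (b) the Galois automorphism that raises $|\wh G|$-th roots of unity to the power $k$. It fixes $\epsilon$, so $\wh\theta(g^k)=\epsilon\,\theta_0(N(g)^k)=\epsilon\,\theta_0(N(g^k))$.
\end{proof}

\section{Orbit sums for linear groups of prime degree}\label{sec3}

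In this section we show that the part of the table of $H_c$ lying inside the socle does not depend on $c$. We then exhibit some table automorphisms of the socle, which are needed only for Theorem~\ref{thmC}.

\begin{notation}\label{not3}
Let $r,p,q_0,q,\delta,\phi$ and $H_c$ be as in Theorem~\ref{thmA}, and let $S=\PSL_r(q)$. We use the notation of \ref{shint} with $n=m=r$. Let $\Lambda=\FF_q^\times$, identified with the centre of $G$, and $\Lambda_0=\FF_{q_0}^\times$. Let $\nu\colon\Lambda\to\Lambda_0$ be the norm and $\Lambda_1$ its kernel. Since $r\mid q_0-1$, the following hold.
\begin{enumerate}
\item[(i)] $\Lambda_1$ contains the $r$-th roots of unity, and $\Lambda_0\leq\Lambda^r$.
\item[(ii)] An element $\lambda\in\Lambda$ is an $r$-th power if and only if $\nu(\lambda)$ is an $r$-th power in $\Lambda_0$.
\item[(iii)] If $r\nmid j$, then the endomorphism $\lambda\mapsto\lambda^{q_0^j-1}$ of $\Lambda$ has kernel $\Lambda_0$ and image $\Lambda_1$.
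\end{enumerate}
The images of $\delta$ and $\phi$ generate a subgroup $C_r\times C_r$ of $\Out(S)$.
\end{notation}

\subsection{The action of $\delta$ and $\phi$}

Let $U$ be the group of upper unitriangular matrices, viewed as a subgroup of $S$. An element $u\in U$ is regular when its superdiagonal entries $a_1,\dots,a_{r-1}$ are all non-zero. We then set
\[ I(u):=a_1a_2^2\cdots a_{r-1}^{r-1}\,\Lambda^r\in\Lambda/\Lambda^r .\]

\begin{lem}\label{classes}
The regular unipotent elements of $S$ form $r$ classes $\cU_l$ \textup($l\in\FF_r$\textup), which are distinguished by $I$ and have centralizer order $q^{r-1}$. They are permuted cyclically by $\delta$. Each of them is fixed by $\phi$ and by the $n$-th power map for $p\nmid n$. Every other class of $S$ is fixed by $\delta$.
\end{lem}

\begin{proof}
Let $y\in\SL_r(q)$. The group $\det\Cent_G(y)$ contains $\Lambda^r$. If $\FF_q^r$ is a decomposable $\spa y$-module, then this group also contains $\Lambda^i$ for some $0<i<r$, so it equals $\Lambda$. If $y$ is irreducible, it equals $\Lambda$ because the norm of a finite field extension is surjective. In both cases $\delta$ fixes the class of $y$. As $r$ is a prime, the only other possibility is that $y$ is a scalar multiple of a regular unipotent element.

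The regular unipotent elements form a single $G$-class. The centralizer of such an element is the product of $\Lambda$ with a unipotent group of order $q^{r-1}$, so its group of determinants is $\Lambda^r$. We get $r$ classes in $S$, permuted cyclically by $\delta$. If $u\in U$ is regular and $bub^{-1}\in U$ with $b\in G$, then $b$ is upper triangular and $I(bub^{-1})=\det(b)I(u)$. So $I$ distinguishes the classes. Finally $I(\phi(u))=I(u)^{q_0}=I(u)$, and $I(u^n)=n^{r(r-1)/2}I(u)=I(u)$ for $p\nmid n$.
\end{proof}

We number the classes so that $I$ is trivial on $\cU_0$ and $\delta$ sends $\cU_l$ to $\cU_{l+1}$. The next statement also follows from the transversality proved for type $\mathrm A$ in \cite{CS}.

\begin{cor}\label{orbits}
For $c\in\FF_r^\times$ the groups $\spa{\delta\phi^c}$ and $\spa{\delta,\phi}$ have the same orbits on the classes of $S$, and the same orbits on $\Irr(S)$.
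\end{cor}

\begin{proof}
Both groups are transitive on the classes $\cU_l$, and both act on the other classes as $\spa\phi$ does. Now use Lemma~\ref{sameorbits}.
\end{proof}

\begin{lem}\label{invext}
Let $\theta\in\Irr(S)$ be $\spa{\delta,\phi}$-invariant. Then its inflation to $\SL_r(q)$ has a $\phi$-invariant extension $\wt\theta\in\Irr(G)$, and $\Lambda_1\leq\ker\wt\theta$.
\end{lem}

\begin{proof}
Extensions to $G$ exist since $G/\SL_r(q)\cong\Lambda$ is cyclic, and $\Irr(\Lambda)$ permutes them regularly. As a $\spa\phi$-module $\Irr(\Lambda)$ is isomorphic to $\Lambda$, so $H^1(\spa\phi,\Irr(\Lambda))=1$ by Hilbert's Theorem~90. Hence $\phi$ fixes one of the extensions. Its central character is then trivial on $[\Lambda,\phi]=\Lambda_1$.
\end{proof}

\subsection{Permuting the regular unipotent classes}

The Gauss sum computation in the next proof is classical, see \cite{DLM} for the general theory.

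\begin{lem}\label{perm}
Every permutation of the classes $\cU_l$, extended by the identity on the other classes, is a table automorphism of $S$ respecting powers.
\end{lem}

\begin{proof}
Let $\psi_0$ be a non-trivial additive character of $\FF_q$. Define $\psi\in\Irr(U)$ by $\psi(u)=\psi_0(a_1+\dots+a_{r-1})$ and set $\Gamma=\psi^S$. Let $u\in U$ be regular. It lies in a unique Borel subgroup, so $\Gamma(u)=\sum_{s\in T}\psi(u^s)$, where $T$ is the diagonal subgroup of $S$. The group $T$ acts regularly on the tuples $(a_i)\in\Lambda^{r-1}$ with a given value of $I$. Therefore
\[ \Gamma(u)=\frac1r\sum_{\eta\in\Irr(\Lambda/\Lambda^r)}\eta(I(u))^{-1}\prod_{i=1}^{r-1}\mathfrak g(\eta^i),\qquad\text{where }\mathfrak g(\eta):=\sum_{a\in\Lambda}\eta(a)\psi_0(a).\]
For $\eta\neq1$ we have $\mathfrak g(\eta)\mathfrak g(\eta^{-1})=\eta(-1)q=q$, so the product equals $q^{(r-1)/2}$. Hence $\Gamma$ is constant on $\bigcup_{l\neq0}\cU_l$, and its value on $\cU_0$ is larger by $q^{(r-1)/2}$.

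Let $1_l$ be the characteristic function of $\cU_l$ and let $l\neq l'$. By Lemma~\ref{classes}, the function $q^{(r-1)/2}(1_l-1_{l'})$ is the difference of two $\spa\delta$-conjugates of $\Gamma$. It has norm $2$ and degree $0$, so it equals $\theta-\theta'$ for some $\theta,\theta'\in\Irr(S)$. The transposition of $\cU_l$ and $\cU_{l'}$ acts on class functions as the orthogonal reflection along $\theta-\theta'$. This reflection exchanges $\theta$ and $\theta'$ and fixes the other irreducible characters. So all transpositions, and hence all permutations, are table automorphisms.

If $y^n\in\cU_l$, then $y$ is regular unipotent and $p\nmid n$, so $y\in\cU_l$. If $y\in\cU_l$ and $p\mid n$, then $y^n$ is not regular, so its class is $\delta$-stable and independent of $l$. Together with Lemma~\ref{classes} this shows that powers are respected.
\end{proof}

\section{Comparing $\Irr(H_1)$ with $\Irr(H_c)$}\label{sec4}

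We keep Notation~\ref{not3} and fix $c\in\FF_r^\times$. Our goal is a table isomorphism $H_1\to H_c$ respecting powers. We first construct it for certain central extensions.

\subsection{A central extension}

Let $Y:=\wh G/\Lambda_1$. The group $Z:=\Lambda/\Lambda_1$ is central in $Y$, and $Y/Z=\PGL_r(q)\rtimes\spa\phi$. By \ref{not3}(i) the image of $\SL_r(q)$ in $Y$ is $S$, and $S\cap Z=1$. Choose $x\in G$ inducing $\delta$, so that $\xi:=\det x\notin\Lambda^r$. We set
\[ g_c:=x\phi^c,\qquad Y_c:=\spa{S,Z,g_c}\leq Y,\qquad M_c:=Y_c/S .\]
Then $Y_c/Z=H_c$, and $M_c$ is abelian and contains $Z$ with index $r$.

By \ref{not3}(i) there is $z_0\in\Lambda$ with $z_0^r=\nu(\xi)$. The element $g_c^r\in G$ has determinant $\nu(\xi)$, so $g_c^r\in z_0\SL_r(q)$. Since $z_0$ does not depend on $c$, there is an isomorphism
\[ \iota\colon M_1\longrightarrow M_c\quad\text{with}\quad\iota|_Z=\mathrm{id}\quad\text{and}\quad\iota(g_1S)=g_cS .\]

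The homomorphism $D\colon\wh G\to\Lambda_0$, $y\phi^j\mapsto\nu(\det y)$, is trivial on $\SL_r(q)\Lambda_1$. It is thus defined on $M_1$ and $M_c$, and $D\circ\iota=D$. By \ref{not3}(ii), $D(w)$ is not an $r$-th power in $\Lambda_0$ if $w\in M_c\setminus Z$. For $g\in\wh G\setminus G$ and $z\in\Lambda$ we have
\begin{equation}\label{normz}
\det N(g)=D(g)\qquad\text{and}\qquad (zg)^r=\nu(z)g^r .
\end{equation}
In particular the class of $N(g)$ depends only on the image of $g$ in $Y$.

\subsection{Labelling of the classes outside $S\times Z$}

\begin{prop}\label{label}
Let $w\in M_c\setminus Z$, viewed as a coset of $S$. Then the $S$-classes in $w$ are $Y_c$-classes, and $N$ maps them bijectively onto the classes of $G_0$ of determinant $D(w)$.
\end{prop}

\begin{proof}
The first claim holds because $Y_c=SZ\spa g$ for every $g\in w$.

Let $\wt w=\SL_r(q)y\phi^j$ be a coset in $\wh G$ that maps onto $w$. Then $r\nmid j$. Conjugation by $b\in G$ sends $y'\phi^j$ to $y''\phi^j$ with
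\begin{equation}\label{detchange}
\det y''=\det y'\cdot(\det b)^{q_0^j-1}.
\end{equation}
Let $g_0\in G_0$ have determinant $D(w)$. By Corollary~\ref{allcosets} there is $y'\phi^j$ with norm $g_0$, and then $\nu(\det y')=\nu(\det y)$ by \eqref{normz}. By \eqref{detchange} and \ref{not3}(iii), some $G$-conjugate of $y'\phi^j$ lies in $\wt w$. This proves surjectivity.

Now let $g,g'\in\wt w$ have conjugate norms. By Corollary~\ref{allcosets} we have $g'=g^b$ for some $b\in G$, and $\det b\in\Lambda_0$ by \eqref{detchange} and \ref{not3}(iii). The centralizer $\Cent_G(g)$ contains the scalars in $\Lambda_0$, whose determinants form $\Lambda_0^r$. It also contains $g^r$, whose determinant $D(w)$ lies in $\Lambda_0\setminus\Lambda_0^r$. So $\det\Cent_G(g)\geq\Lambda_0$, and $b$ can be chosen in $\SL_r(q)$. This proves injectivity.
\end{proof}

\subsection{The table isomorphism}

By Corollary~\ref{orbits}, the $Y_1$-classes, the $Y_c$-classes and the $Y$-classes contained in $S\times Z$ are the same sets. Let $\tau$ be the identity on them. For $w\in M_1\setminus Z$, let $\tau$ send a class in $w$ to the class in $\iota(w)$ with the same norm. By Proposition~\ref{label}, $\tau$ is a bijection from the classes of $Y_1$ to those of $Y_c$.

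\begin{thm}\label{tau}
The map $\tau$ is a table isomorphism $Y_1\to Y_c$ respecting powers. It induces a table isomorphism $\tau\colon H_1\to H_c$ respecting powers, which maps the coset $(\delta\phi)^nS$ to $(\delta\phi^c)^nS$ for every $n$.
\end{thm}

\begin{proof}
Let $\chi\in\Irr(Y_c)$ lie above $\theta\in\Irr(S)$. As $\tau$ is bijective on classes, it suffices for the first claim to show that $\chi\circ\tau\in\Irr(Y_1)$.

Assume first that $\theta$ is not $Y_c$-invariant. Then $\chi$ is induced from a character $\theta\times\lambda$ of $S\times Z$. So it vanishes outside $S\times Z$, and on $S\times Z$ it is the product of $\lambda$ with the $\spa{\delta\phi^c}$-orbit sum of $\theta$. By Corollary~\ref{orbits} this is also the $\spa{\delta\phi}$-orbit sum. Hence $\chi\circ\tau=(\theta\times\lambda)^{Y_1}$, which is irreducible.

Assume now that $\theta$ is $Y_c$-invariant. By Corollary~\ref{orbits} it is $\spa{\delta,\phi}$-invariant. Let $\wt\theta$ be given by Lemma~\ref{invext}, and let $\wh\theta$ be its extension from Corollary~\ref{allcosets}. Then $\wh\theta$ is a character of $Y$ extending $\theta$. By Gallagher's theorem, $\chi=\wh\theta|_{Y_c}\,\lambda$ for some linear character $\lambda$ of $M_c$. Outside $S\times Z$ the value of $\wh\theta$ depends only on the norm, which $\tau$ preserves. Therefore
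\[ \chi\circ\tau=\wh\theta|_{Y_1}\cdot(\lambda\circ\iota)\in\Irr(Y_1).\]

On $S\times Z$ it is clear that $\tau$ respects powers. Let $g\in Y_1$ lie in a coset $w\notin Z$, and let $g'$ lie in the corresponding class of $Y_c$. If $r\nmid n$, then $g^n\in w^n$ and $g'^n\in\iota(w^n)$ both have norm $N(g)^n$, so their classes correspond. If $r\mid n$, then $g^n$ and $g'^n$ are $G$-conjugate elements of $S\times Z$, so their classes correspond as well.

By \eqref{normz} and the choice of $\iota$, the map $\tau$ commutes with multiplication by elements of $Z$. It therefore passes to the quotients by $Z$, and it does so compatibly with powers. The statement on cosets follows from $\iota(g_1S)=g_cS$.
\end{proof}

\subsection{Fibre products}

Let $C=\spa\phi$. The projection $\PGL_r(q)\rtimes C\to C$ restricts to an epimorphism $H_c\to C$ with kernel $S$. We form fibre products with respect to these maps.

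\begin{prop}\label{fibre}
Let $K$ be a finite group with an epimorphism $K\to C$. Then there is a table isomorphism $H_1\times_CK\to H_c\times_CK$ respecting powers.
\end{prop}

\begin{proof}
Choose $k$ prime to $|H_1|$ with $kc\equiv1\pmod r$, so that $H_c=\spa{S,\delta^k\phi}$. Let $\kappa$ be the $k$-th power map. Let $\beta$ be the table automorphism of $S$ given by $\cU_l\mapsto\cU_{kl}$, see Lemma~\ref{perm}. We define a bijection $\alpha$ from the $S$-classes in $H_1$ to the $S$-classes in $H_c$ as $\kappa\circ\beta$ inside $S$ and as $\kappa\circ\tau$ outside $S$. It has the following properties.
\begin{enumerate}
\item[(1)] It is compatible with the maps to $C$, since it sends $(\delta\phi)^nS$ to $(\delta^k\phi)^nS$.
\item[(2)] On the classes of $S$ it carries the action of $\delta\phi$ to that of $\delta^k\phi$, by Lemma~\ref{classes}.
\item[(3)] It induces table isomorphisms $S\to S$ and $H_1\to H_c$. The second one is $\kappa\circ\tau$, because $\beta$ preserves every $H_1$-class.
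\item[(4)] It commutes with all power maps on $S$-classes.
\end{enumerate}
In (4) only the $r$-th power of an element $g\in H_1\setminus S$ needs comment. The $S$-class of $g^r$ is fixed by $\delta\phi$, so it is none of the $\cU_l$ and is fixed by $\beta$ and by $\delta$. The $r$-th powers of the elements of $\tau(g)$ are $\PGL_r(q)$-conjugate to $g^r$, and so they lie in this same $S$-class.

Let $K_0$ be the kernel of $K\to C$. Both fibre products contain $S\times K_0$ as a normal subgroup of index $r$. Their classes outside $S\times K_0$ are the products of an $S$-class and a $K_0$-class lying over the same element of $C$. Their classes inside $S\times K_0$ are the $C$-orbits of such products. By (1), (2) and (4), the map $\alpha\times\mathrm{id}$ induces a bijection of classes that respects powers.

An irreducible character of $H_c\times_CK$ is either induced from a non-invariant character of $S\times K_0$, or it is the restriction of a product $\chi\times\chi'\in\Irr(H_c\times K)$ that is irreducible on $S\times K_0$. By (2) and (3), composition with $\alpha\times\mathrm{id}$ turns characters of each kind into characters of $H_1\times_CK$ of the same kind.
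\end{proof}

\section{Recognizing outer automorphisms in the other types}\label{sec5}

In this section we show that, outside type $\mathrm A$, the table of an almost simple group determines its image in the outer automorphism group up to conjugacy. The symbols $S,p,q,q_0$ take a new meaning. We refer to \cite[\S2.5]{GLS} for automorphisms, and to \cite[\S\S24--26]{MT} and \cite[\S3.5]{GM} for maximal tori, Sylow subgroups and their normalizers.

\subsection{Basic considerations and assumptions}

\begin{hyp}\label{hyp}
Let $S$ be a non-abelian simple group that is neither linear nor unitary, such that $O:=\Out(S)$ is neither cyclic nor of order $6$. Let $S\leq H,H'\leq\Aut(S)$ and let $\tau\colon H\to H'$ be a table isomorphism. Set $A:=H/S$ and $A':=H'/S$. For $a\in A$ we denote by $a'$ any element of the corresponding class of $A'$.
\end{hyp}

By the classification of finite simple groups, $S$ is one of the following, where $q=p^f$.
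\begin{enumerate}
\item[(I)] $\mathrm B_n(q)$ or $\mathrm C_n(q)$ with $n\geq2$, ${}^2\mathrm D_n(q)$ with $n\geq4$, or $\mathrm E_7(q)$, all with $q$ odd; or ${}^2\mathrm E_6(q)$ with $3\mid q+1$.
\item[(II)] $\mathrm D_n(q)$ with $n\geq4$, other than $\mathrm D_4(2)$ and $\mathrm D_6(2)$; or $\mathrm E_6(q)$.
\end{enumerate}
Let $\bG$ be the adjoint simple algebraic group of the same type. Let $\mathcal E$ be the group generated by its standard Frobenius endomorphism $F_p$ and its graph automorphisms, and let $F\in\mathcal E$ be such that $S=[\wt S,\wt S]$ for $\wt S:=\bG^F$. Then
\[ \Aut(S)=\Cent_{\bG\rtimes\mathcal E}(F)/\spa F\qquad\text{and}\qquad O=\cZ\rtimes E,\]
where $\cZ:=\wt S/S$ and $E:=\Cent_{\mathcal E}(F)/\spa F$. We write $\bar a$ for the image of $a\in O$ in $E$. In case (I) the group $E$ is generated by $F_p$, and we set $O_1:=\cZ$. In case (II) let $O_1$ be generated by $\cZ$ and the graph automorphisms. In both cases $O/O_1$ is cyclic, and we let $m(a)$ be the order of $aO_1$.

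For $g\in\Aut(S)$ let $\Gamma_g$ be the preimage of $\spa g$ in $\Cent_{\bG\rtimes\mathcal E}(F)$. This group is abelian. The algebraic automorphisms in it form a finite cyclic group $\spa\sigma$, which embeds into $\spa g$. We have
\begin{equation}\label{Gamma}
\Gamma_g=\spa\sigma\times\spa{F_0}\qquad\text{and}\qquad\Cent_{\wt S}(g)=\Cent_\bG(\sigma)^{F_0},
\end{equation}
where $F_0$ is a Frobenius endomorphism over a subfield $\FF_{q_0}$ of $\FF_q$. The number $q_0$ depends only on the image of $g$ in $E$.

We use three standard facts.
\begin{itemize}
\item Every maximal torus of $\wt S$ maps onto $\cZ$. So $\cZ$ fixes every semisimple class of $S$.
\item Elements of $S$ of prime order $\ell\geq5$, $\ell\neq p$, are $S$-conjugate if and only if they are $\bG$-conjugate.
\item The endomorphism $F_p$ maps each semisimple element to a $\bG$-conjugate of its $p$-th power.
\end{itemize}
A prime $\ell$ is called \emph{primitive for $p^j$} if $p$ has order $j$ modulo $\ell$. Then $\ell\equiv1\pmod j$. By Zsigmondy's theorem such a prime exists if $j\geq3$ and $p^j\neq64$.

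\subsection{The field and graph parts}

\begin{lem}\label{field}
We have $m(a)=m(a')$ for all $a\in A$.
\end{lem}

\begin{proof}
Define $h$ and $h_0$ by the following table.
\[
\begin{array}{c|cccccc}
S&\mathrm B_n,\mathrm C_n&\mathrm E_7&{}^2\mathrm D_n&{}^2\mathrm E_6&\mathrm D_n&\mathrm E_6\\\hline
h&2n&18&2n&18&2n-2&12\\
h_0&2n&18&n&9&2n-2&12
\end{array}
\]
Let $\ell$ be primitive for $p^{hf}$. Then $\ell\nmid|O|$, the Sylow $\ell$-subgroups of $S$ are cyclic and non-trivial, and their normalizers induce on them a group of order $h_0$. Let $s\in S$ have order $\ell$. Then $F_p^j$ fixes the class of $s$ if and only if $p^{jh_0}\equiv1\pmod\ell$, that is, if and only if $F_p^j$ is trivial in $E$. In case (II) each graph automorphism fixes the class of $s$, because its centralizer in $S$, of type $\mathrm B_{n-1}$, $\mathrm G_2$ or $\mathrm F_4$, has order divisible by $\ell$.

So an element of $O$ fixes the class of $s$ if and only if it lies in $O_1$. It follows that $a\in O_1$ if and only if $\ell$ divides $|\Cent_H(g)|$ for some $g\in aS$. Hence $\tau$ matches $A\cap O_1$ with $A'\cap O_1$. The table isomorphism induced on the cyclic quotients preserves element orders.
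\end{proof}

\begin{lem}\label{graph}
Let $t\in\{2,3\}$ and let $a\in A$ be a $t$-element. Then the images of $\spa a$ and $\spa{a'}$ in $E$ are conjugate.
\end{lem}

\begin{proof}
In case (I) this is Lemma~\ref{field}. In case (II) we set $m:=m(a)$. The graph part $\gamma$ of $\bar a$ has order $1$ or $t$, and it suffices to show that the table decides whether $\gamma=1$. For $t=3$ only type $\mathrm D_4$ has to be considered.

Let $m=1$. If $t=3$, then $\gamma=1$ if and only if $a=1$. Let $t=2$, and let $\ell$ be primitive for $p^{nf}$ in type $\mathrm D_n$ and for $p^{9f}$ in type $\mathrm E_6$. Then $\ell$ divides neither $|O|$ nor the order of the Weyl group. So a Sylow $\ell$-subgroup of $S$ lies in a maximal torus of $\wt S$, and if $\gamma=1$ it is centralized by some element of $aS$.

If $\gamma\neq1$, then no element of $aS$ centralizes a Sylow $\ell$-subgroup, because $\gamma$ moves a class of elements of order $\ell$. Indeed, in type $\mathrm E_6$ the automorphism $\gamma$ inverts semisimple classes, while the normalizer of the cyclic Sylow $\ell$-subgroup induces on it a group of order $9$. In type $\mathrm D_n$ let $\gamma$ be induced by a reflection in $\mathrm O_{2n}$, and take an element of order $\ell$ in $\GL_1(q^n)\leq\SO_{2n}^+(q)$. It has no eigenvalue $\pm1$, so its centralizer in $\mathrm O_{2n}$ is connected and $\gamma$ moves its class. Thus $\gamma=1$ if and only if $|\Cent_H(g)|_\ell=|S|_\ell$ for some $g\in aS$.

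Let $m>1$ and $q_0=p^{f/m}$. Let $j=2n$ in type $\mathrm D_n$ with $t=2$, let $j=12$ in type $\mathrm D_4$ with $t=3$, and let $j=18$ in type $\mathrm E_6$. Let $\ell$ be primitive for $q_0^j$. If $\gamma=1$, then for every $g\in aS$ the endomorphism $F_0$ in \eqref{Gamma} is untwisted. So $\ell\nmid|\Cent_S(g)|$, and therefore $\ell$ does not divide the order of $g$. If $\gamma\neq1$, then $\spa{\bar a}$ is generated by a twisted Frobenius endomorphism $F_0$ with $F_0^m=F$, and $\bG^{F_0}$ has an element of order $\ell$. Its class in $S$ is fixed by $a$, so $aS$ contains an element of order divisible by $\ell$. By \ref{tables}, the table distinguishes these two situations.
\end{proof}

\subsection{The diagonal part}

\begin{prop}\label{diag}
Let $t\in\{2,3\}$ and let $a\in A$ be a $t$-element. Then $\spa a$ and $\spa{a'}$ are conjugate in $O$.
\end{prop}

\begin{proof}
Let $\mu(a)$ be the maximum of $|\Cent_H(g)|_p$ over the $p$-regular elements $g\in aS$, if there are any, and define $\mu(a')$ likewise in $H'$. These numbers are equal. They do not change when $a'$ is replaced by another generator of $\spa{a'}$, or when $H'$ and $a'$ are replaced by conjugates. By Lemma~\ref{graph} we may therefore assume that $a,a'\in\cZ e$ for one $e\in E$. If $t\nmid|\cZ|$, the claim follows from Sylow's theorem. So assume that $\cZ$ is a non-trivial $t$-group. Then $t\neq p$.

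Let $g\in\Aut(S)$ be $p$-regular with image $e$ in $E$. In \eqref{Gamma} the automorphism $\sigma$ is semisimple. Let $\rho(g)$ be the number of positive roots of the reductive group $\Cent^\circ_\bG(\sigma)$, so that $|\Cent_S(g)|_p=q_0^{\rho(g)}$. The degree $[\FF_q:\FF_{q_0}]$ is a power of $t$, whence $q_0\geq p^{f_p}\geq pf_p\geq|O|_p$. For $g\in H$ we obtain
\begin{equation}\label{bounds}
q_0^{\rho(g)}\leq|\Cent_H(g)|_p\leq q_0^{\rho(g)+1},
\end{equation}
and the same holds in $H'$.

\smallskip
\emph{Step 1: either $\rho(g)\leq\rho(e)-2$, or $g$ is $\wt S$-conjugate to $e$.}
Let $\sigma_0$ be the image of $\sigma$ in $\mathcal E$. It generates the torsion subgroup of $\Gamma_e$, and it is either trivial or a graph automorphism of order $2$ in type $\mathrm D_n$.

If $\sigma_0=1\neq\sigma$, then the roots of $\Cent^\circ_\bG(\sigma)$ form a proper subsystem of an irreducible root system of rank at least $2$. Such a subsystem misses at least two positive roots: if only $\pm\alpha$ were missing, then all other roots would be orthogonal to $\alpha$.

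If $\sigma_0\neq1$, then $\rho(e)=(n-1)^2$, and $\sigma$ is induced by an element of $\mathrm O_{2n}$ of determinant $-1$. Up to isogeny, $\Cent^\circ_\bG(\sigma)$ is a product of two odd-dimensional orthogonal groups and some general linear groups, of total rank $n-1$. Unless $\sigma$ is conjugate to $\sigma_0$, this gives $\rho(g)\leq(n-2)^2+1\leq\rho(e)-2$.

So we may assume that $\sigma$ is $\bG$-conjugate to $\sigma_0$. By Lang's theorem in the connected group $\Cent_\bG(\sigma_0)$, some $b\in\bG$ then conjugates every element of $\Gamma_g$ to its image in $\mathcal E$. In particular $b$ commutes with $F$. So $b\in\wt S$, and $b$ conjugates $g$ to $e$.

\smallskip
By Step 1 and \eqref{bounds}, $a$ is $\cZ$-conjugate to $e$ if and only if $\mu(a)\geq q_0^{\rho(e)}$, and likewise for $a'$. So we may assume that neither element is $\cZ$-conjugate to $e$. The $\cZ$-classes in $\cZ e$ are labelled by $\cZ/[\cZ,e]$. If this group has order $2$, we are done. If it has order $3$, or if it has order $4$ in type $\mathrm D_4$, then $\Cent_E(e)$ is transitive on its non-trivial elements and we are done as well.

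\smallskip
\emph{Step 2: $\bG$ has type $\mathrm D_n$ with $n\geq5$, $|\cZ|=4$ and $[\cZ,e]=1$.}
Identify $\cZ$ with the centre of $\mathrm{Spin}_{2n}$ by $yS\mapsto\dot y^{-1}F(\dot y)$, where $\dot y$ is a lift of $y$. Let $z$ generate the kernel of $\mathrm{Spin}_{2n}\to\SO_{2n}$. The graph automorphism commutes with $e$ and exchanges the two elements of $\cZ\setminus\spa z$. So it suffices to show that $\mu$ distinguishes $ze$ from the elements of $(\cZ\setminus\spa z)e$.

The group $\Gamma_e$ acts trivially on the centre of $\mathrm{Spin}_{2n}$, so it contains no graph automorphism. Hence $\Gamma_e=\spa{F_0}$, and after passing to other generators we may assume that $F_0$ induces $e$. Let $g=yF_0$ with $y\in\wt S$, and write $y=b^{-1}F_0(b)$ with $b\in\bG$. The Shintani descent $g_0:=F(b)b^{-1}$ lies in $\bG^{F_0}$, every element of $\bG^{F_0}$ arises in this way, and $b\Gamma_gb^{-1}=\spa{g_0}\times\spa{F_0}$. So $g$ is $p$-regular if and only if $g_0$ is semisimple, and then $\rho(g)$ is the number of positive roots of $\Cent_\bG^\circ(g_0)$. Lifting $b$ to $\mathrm{Spin}_{2n}$ we obtain lifts with
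\[ \dot y^{-1}F(\dot y)=\dot g_0^{-1}F_0(\dot g_0), \]
since the two sides are conjugate and central.

If $a=ze$, we can take for $g_0$ the image of an element of $\SO_{2n}^{F_0}$ that has non-trivial spinor norm and is the identity on a non-degenerate subspace of codimension $2$. This gives $\mu(a)\geq q_0^{(n-1)(n-2)}$.

If $a\in(\cZ\setminus\spa z)e$, then $F_0$ sends a lift of $g_0$ in $\SO_{2n}$ to its negative. So the eigenvalues $1$ and $-1$ of this lift have the same multiplicity $2i$, and
\[ \rho(g)\leq2i(i-1)+\binom{n-2i}2\leq\binom n2\leq(n-1)(n-2)-2 .\]
By \eqref{bounds} we get $\mu(a)<q_0^{(n-1)(n-2)}$.
\end{proof}

\subsection{Subgroups of $\Out(S)$}

For the groups in (I) and (II) one has $O=O_0\times C_0$, where $C_0$ is cyclic and $O_0$ is one of
\begin{equation}\label{list}
C_2,\quad C_2\times C_2,\quad S_3,\quad D_8,\quad S_4 .
\end{equation}
To see this in case (I), take $O_0=\cZ$ if $|\cZ|=2$. Otherwise $f$ is odd, and we take $C_0=\spa{F_p^2}$. In case (II) take $O_0=O_1$. Let $C_0$ be generated by $F_p$ if $F_p$ centralizes $\cZ$. Otherwise $f$ is even, and we let $C_0$ be generated by the product of $F_p$ with the graph automorphism.

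The \emph{shape} of $(\pi,c)\in O_0\times C_0$ is the pair formed by the $O_0$-class of $\pi$ and the order of $c$. The groups in \eqref{list} are rational, so elements that generate conjugate subgroups have the same shape.

\begin{lem}\label{shape}
Two subgroups $A$ and $A'$ of $O$ that contain equally many elements of each shape are conjugate.
\end{lem}

\begin{proof}
The groups $A_0:=A\cap O_0$ and $A'\cap O_0$ meet each class of $O_0$ in equally many elements. For the groups in \eqref{list} this implies that they are conjugate, so we may assume that they are equal. The projections of $A$ and $A'$ to $C_0$ coincide. Let $c$ generate this projection. Then $A=\spa{A_0,(\pi,c)}$ and $A'=\spa{A_0,(\pi',c)}$, where $\pi$ and $\pi'$ normalize $A_0$.

Power maps with exponent prime to $|O|$ preserve shapes and permute the generators of $\spa c$ transitively. Hence $\pi A_0$ and $\pi'A_0$ meet each class of $O_0$ in equally many elements. It remains to see that these cosets are conjugate under $\mathrm N_{O_0}(A_0)$. This is clear if $A_0\unlhd O_0$, or if $A_0$ has index at most $2$ in its normalizer. The only other case is that $O_0=S_4$ and $A_0$ is generated by a double transposition. There the three non-trivial cosets in the normalizer consist of double transpositions, of transpositions and of $4$-cycles respectively, so $\pi A_0=\pi'A_0$.
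\end{proof}

\section{Proofs of Theorems A, B and C}\label{sec6}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The tables and power maps agree by Theorem~\ref{tau}. Let $S=\PSL_r(q)$. An isomorphism $H_c\to H_{c'}$ restricts to an automorphism of $S$, and it is given by conjugation with that automorphism. So $H_c\cong H_{c'}$ if and only if $\spa{\delta\phi^c}$ and $\spa{\delta\phi^{c'}}$ are conjugate in
\[ \Out(S)=\spa\delta\rtimes(\spa{F_p}\times\spa\gamma),\]
where $\gamma$ is the graph automorphism. Here $\phi$ is central, while $F_p$ raises $\delta$ to the power $p$ and $\gamma$ inverts $\delta$. The conjugates of $\spa{\delta\phi^c}$ are therefore the groups $\spa{\delta^i\phi^c}=\spa{\delta\phi^{c/i}}$ with $i\in\spa{-1,p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $S$ be the socle of $H$ and let $H'$ have the same table as $H$. By \ref{tables}, the group $H'$ has a unique minimal normal subgroup $S'$. The quotient $H'/S'$ has the table of $H/S$, so it is solvable. Since $H$ and $H'$ have the same chief factors, $S'\cong S$. Hence we may assume that $S\leq H'\leq\Aut(S)$.

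We have to show that $A=H/S$ and $A'=H'/S$ are conjugate in $\Out(S)$. They have the same order, which suffices if $\Out(S)$ is cyclic or has order $6$. So we may assume Hypothesis~\ref{hyp}.

Let $a\in A$ be a $t$-element for a prime $t$. Then $a$ and $a'$ have the same shape, by Proposition~\ref{diag} if $t\leq3$ and by Lemma~\ref{field} if $t\geq5$. All elements of the groups in \eqref{list} have prime power order, so the shape of an arbitrary element is determined by the shapes of its $t$-parts. By \ref{tables}, the bijection between the classes of $A$ and $A'$ thus preserves shapes. It also preserves class sizes, and Lemma~\ref{shape} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Theorem~\ref{thmA} we can choose $r$, $q_0$ and $c$ with $H_1\not\cong H_c$. Both groups are almost simple with cyclic quotient $C$ by the socle $S$, so they are $2$-generated by \cite{DL95}. Let $K_n$ be the fibre product of $n$ copies of $H_1$ over $C$. This is a crown-based power in the sense of \cite{DL98}, and we follow the counting used there. The group $K_n$ has $n$ distinct homomorphisms to $H_1$, while a $d$-generated group has at most $|H_1|^d$ of them. So there is a largest $n\geq1$ for which $K_n$ is $d$-generated. Set
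\[ P:=H_1\times_CK_n=K_{n+1}\qquad\text{and}\qquad P':=H_c\times_CK_n .\]
Both groups have trivial solvable radical. By Proposition~\ref{fibre} they have the same table and power maps, and $P$ is not $d$-generated.

Let $y_1,\dots,y_d$ generate $K_n$. By Gasch\"utz's lemma \cite{Gas}, their images in $C$ lift to generators $y'_1,\dots,y'_d$ of $H_c$. Let $J\leq P'$ be generated by the pairs $(y'_i,y_i)$. It projects onto both factors, so $J\cap(S\times1)$ is normal in $H_c$ and is either trivial or $S\times1$.

In the first case $H_c$ would be a quotient of $K_n$. The kernel of the quotient map would be the centralizer of one simple factor of the socle $S^n$ of $K_n$, which is the kernel of one of the projections $K_n\to H_1$. This contradicts $H_c\not\cong H_1$. Hence $J=P'$, and $P'$ is $d$-generated.
\end{proof}

\end{document}
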